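\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\out}{out}
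\DeclareMathOperator{\inw}{in}
\DeclareMathOperator{\width}{width}

\begin{document}

\title[The Gromov width of quiver quotients]{The Gromov width of symplectic quotients of quiver representation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Gromov width of every smooth symplectic quotient of the representation space of an acyclic quiver at a level of the moment map with distinct eigenvalues. The width is the minimum of an explicit finite list of linear functions of the eigenvalues, and it equals the least area of a rational curve through a general point. For the space of solutions to Horn's problem it is the least eigenvalue gap or slack in a Horn inequality. The proof uses the Harder--Narasimhan filtration of the universal representation along a curve. At central levels we obtain two-sided bounds in general, and the exact width for toric quiver varieties and for Kronecker moduli spaces with many arrows.
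\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the size of the symplectic quotients attached to a quiver. We start from a basic question in symplectic topology. Give $\C^n$ the form
\[
\omega_0=\frac{i}{2\pi}\sum_j dz_j\wedge d\bar z_j ,
\]
so that the disk $\{|z|^2<r\}\subset\C$ has area $r$. The \emph{Gromov width} of a $2n$-dimensional symplectic manifold $X$ is
\[
\width(X)=\sup\bigl\{r:\ \{|z|^2<r\}\subset\C^n\text{ embeds symplectically in }X\bigr\}.
\]
The question is: when $X$ is a symplectic quotient, can its width be read off from the level of the moment map?

For coadjoint orbits the width is the least positive pairing of the weight with a coroot. Grassmannians were treated by Karshon and Tolman \cite{KT} and by Lu \cite{Lu}. In general the upper bound is due to Caviedes Castro \cite{Cav}, and the lower bound to Fang, Littelmann and Pabiniak \cite{FLP}. Much less is known for quotients of products of orbits, and even the width of a toric manifold is not known in general \cite{AHN}. The closest earlier work is that of Mandini and Pabiniak \cite{MaP}. They conjectured a formula for polygon spaces, which are quotients of products of $2$-spheres, and proved it for pentagons and in some further cases. The lower bounds in these works come from torus actions or toric degenerations.

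For quivers, the topology of the quotient is controlled by one family of linear functions of the level, namely the degrees of subrepresentations. Reineke \cite{Rei} used them to compute Betti numbers. Harada and Wilkin \cite{HW} proved that the Harder--Narasimhan strata they define are the Morse strata of the norm-square of the moment map. We show that the same functions determine the Gromov width. No torus action or degeneration is used.

We now describe the results. Let $Q=(\I,E)$ be a finite quiver without oriented cycles, and let $\bv=(v_\ell)_{\ell\in\I}$ be a vector of positive integers. The group $G=\prod_\ell U(v_\ell)$ acts on
\[
\Rep(Q,\bv)=\bigoplus_{a\in E}\Hom(\C^{v_{\out(a)}},\C^{v_{\inw(a)}}),
\]
which carries the form $\omega_0$. The moment map is
\[
\Phi(A)_\ell=\sum_{\inw(a)=\ell}A_aA_a^*-\sum_{\out(a)=\ell}A_a^*A_a .
\]
A \emph{level} is a tuple $\alpha=(\alpha_\ell)$ of Hermitian matrices. The quotient at this level is $X_\alpha=\Phi^{-1}(\alpha)/G_\alpha$, where $G_\alpha$ is the stabilizer of $\alpha$. We call $\alpha$ \emph{admissible} if $\Phi^{-1}(\alpha)$ is nonempty, the stabilizer of each of its points is the circle of scalars, and $\dim X_\alpha>0$. Then $X_\alpha$ is a compact K\"ahler manifold. We call $\alpha$ \emph{central} if every $\alpha_\ell$ is a scalar, and \emph{regular} if every $\alpha_\ell$ has distinct eigenvalues. Regular levels are open and dense among all levels.

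For central $\alpha$ and a dimension vector $\be$, put $\alpha(\be)=\sum_\ell\alpha_\ell e_\ell$. Write $\be\hookrightarrow\bv$ if every representation of dimension $\bv$ has a subrepresentation of dimension $\be$. Schofield \cite{Sch} gave a recursive description of these vectors. In Definition~\ref{def:E} we single out a set $\cE(Q,\bv)$ of them, which does not depend on $\alpha$. If the representations with a non-scalar endomorphism have codimension at least two, it consists of all $\be\hookrightarrow\bv$ other than $0$ and $\bv$.

A regular level $\alpha$ is equivalent to a central level $\hat\alpha$ for a quiver $(\hat Q,\hat\bv)$, obtained by attaching a complete flag to each vertex (Section~\ref{subsec:regular}). The entries of $\hat\alpha$ are integral linear functions of the ordered eigenvalues of $\alpha$. Our main result is the following.

\begin{theorem}\label{thm:regular}
Let $Q$ be any acyclic quiver, $\bv$ any dimension vector, and $\alpha$ an admissible regular level. Then
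\[
\width(X_\alpha)=\min\bigl\{\hat\alpha(\be):\ \be\in\cE(\hat Q,\hat\bv)\bigr\}.
\]
This number is also the least area of a rational curve through a general point of $X_\alpha$.
\end{theorem}

Thus the width is the restriction of a concave piecewise linear function of the eigenvalues. It extends continuously across the walls at which the topology of $X_\alpha$ changes.

The most classical example is Horn's problem. Let $\lambda^1,\dots,\lambda^k\in\R^r$ be strictly decreasing, and let $X(\lambda)$ be the space of $k$-tuples of Hermitian matrices with these spectra and with sum zero, modulo conjugation. We normalize the form on each orbit so that the torus-invariant spheres have areas $\lambda^i_j-\lambda^i_{j'}$. Call subsets $J_1,\dots,J_k\subset\{1,\dots,r\}$ of common size $0<s<r$ \emph{intersecting} if the corresponding Schubert cells in the Grassmannian of $s$-planes meet for general flags. If $X(\lambda)$ is nonempty, such a tuple gives the Horn inequality $\sum_i\sum_{j\in J_i}\lambda^i_j\le0$ \cite{Kly}.

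\begin{theorem}\label{thm:horn}
Suppose that $X(\lambda)$ is nonempty of positive dimension, and that every solution has scalar stabilizer. Then
\[
\width X(\lambda)=\min\Bigl\{\ \min_{i,j}\,(\lambda^i_j-\lambda^i_{j+1}),\ \ \min_{(J_i)\text{ intersecting}}\Bigl(-\sum_i\sum_{j\in J_i}\lambda^i_j\Bigr)\Bigr\}.
\]
\end{theorem}

For $r=2$ this reduces to the formula proposed in \cite{MaP}. Both theorems follow from an estimate at central levels. Put
\[
w(\alpha)=\min_{\be\in\cE(Q,\bv)}\alpha(\be),\qquad
\tau(Q,\bv)=\max_{\ell\in\I}\Bigl(v_\ell-\sum_{\inw(a)=\ell}v_{\out(a)}\Bigr).
\]
Since $Q$ has a source, $\tau(Q,\bv)\ge1$.

\begin{theorem}\label{thm:central}
For every admissible central level $\alpha$,
\[
\frac{w(\alpha)}{\tau(Q,\bv)}\le\width(X_\alpha)\le w(\alpha).
\]
If $\tau(Q,\bv)=1$, then $w(\alpha)$ is the least area of a rational curve through a general point.
\end{theorem}

We do not determine the width at every central level. When $\tau(Q,\bv)>1$, Theorem~\ref{thm:central} leaves a gap, and we do not know whether the upper bound is always attained. The last result shows that it is attained in a family where $\tau(Q,\bv)$ is arbitrarily large.

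\begin{theorem}\label{thm:kronecker}
Let $Q$ have two vertices and $k$ arrows from the first to the second. Let $\bv=(a,b)$ with $2\le a<b$ coprime, and let $\alpha=(-b,a)$. If $k\ge ab$, then $\width(X_\alpha)=a$.
\end{theorem}

The passage from algebraic geometry to the Gromov width is standard, and is recalled in Section~\ref{sec:prelim}. A Seshadri constant gives a lower bound, by McDuff and Polterovich. A covering family of rational curves gives an upper bound, by Gromov, Koll\'ar and Ruan. Bonala and Cupit-Foutou \cite{BC} use the same upper bound for Bott--Samelson varieties. The work lies in showing that the two bounds agree.

In Section~\ref{sec:HN} we express the area of a curve as an integral over the Harder--Narasimhan filtration of the universal representation, and we bound its multiplicity at a point by a second integral over the same filtration. The first formula is akin to the positivity lemma of Bayer and Macr\`\i\ \cite{BM}, and the second uses the slope method of Faltings and W\"ustholz \cite{FW}. An induction in the category of representations then compares the integrands. Section~\ref{sec:curves} constructs the rational curves. Section~\ref{sec:proofs} proves Theorems~\ref{thm:central} and~\ref{thm:regular}, and Section~\ref{sec:applications} contains the applications.

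\section{Preliminaries}\label{sec:prelim}

\subsection{Seshadri constants and the Gromov width}

Let $X$ be a projective manifold of positive dimension. Let $\omega$ be a K\"ahler form whose class is a real combination of divisor classes. The \emph{Seshadri constant} at $x\in X$ is
\[
\varepsilon(x)=\inf_{\Gamma\ni x}\frac{\int_\Gamma\omega}{\mult_x\Gamma},
\]
where $\Gamma$ runs over the irreducible curves through $x$. The following two facts are known.

\begin{proposition}\label{prop:bounds}
\leavevmode
\begin{enumerate}
\item For every $x\in X$ we have $\width(X)\ge\varepsilon(x)$.
\item If every point of a nonempty Zariski open subset of $X$ lies on a rational curve of area at most $c$, then $\width(X)\le c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are clear for curves, so let $\dim X\ge2$. Let $\pi$ be the blow-up of $x$, with exceptional divisor $E_x$. For $0<r<\varepsilon(x)$ the class $\pi^*[\omega]-r[E_x]$ is K\"ahler. Part (1) then follows from \cite{McP}; see also \cite[Theorem 5.1.22]{Laz}.

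For (2) we recall the argument of Koll\'ar and Ruan \cite{Kol98,Ruan}. Take $x$ very general, so that every rational curve through $x$ is free \cite[II.3.11]{Kol}. Let $B$ be the class of such a curve of least area. Consider the one-pointed genus zero stable maps of class $B$ which send the marked point to $x$. By minimality, each has irreducible domain and is birational onto its image. They therefore form a nonempty smooth projective variety $\mathcal K$ of the expected dimension $p$, which maps finitely to the Chow variety.

Let $H$ be very ample. The condition of meeting a cycle of class $H^2$ is an ample divisor class on the Chow variety, and hence on $\mathcal K$. So the Gromov--Witten invariant $\langle[\mathrm{pt}],H^2,\dots,H^2\rangle_B$, with $p$ insertions of $H^2$, is positive. By Gromov's theorem \cite{Gro,Lu}, a nonzero genus zero invariant of class $B$ with a point insertion implies $\width(X)\le\int_B\omega\le c$.
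\end{proof}

\subsection{Moduli spaces of representations}\label{subsec:moduli}

From here through Section~\ref{subsec:central}, $\alpha$ is an admissible central level, so $\alpha(\bv)=0$. For a representation $S$ we abbreviate $\alpha(\dim S)$ to $\alpha(S)$. A representation $R$ of dimension $\bv$ is \emph{$\alpha$-stable} if $\alpha(S)>0$ for all subrepresentations $0\ne S\subsetneq R$. It is \emph{$\alpha$-semistable} if the weak inequalities hold.

By \cite{Kin,HW}, admissibility implies that every $\alpha$-semistable representation is stable, and $X_\alpha$ is the moduli space of stable representations. Stability depends only on the signs of finitely many numbers $\alpha(\be)$, and these signs are also realized by a rational parameter. Hence $X_\alpha$ is projective. Stable representations have only scalar endomorphisms, and there is no nonzero homomorphism between non-isomorphic ones.

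For representations $R$ and $R'$, the map
\begin{equation}\label{eq:complex}
d:\ \cH^0(R,R')=\bigoplus_\ell\Hom(R_\ell,R'_\ell)\longrightarrow
\cH^1(R,R')=\bigoplus_a\Hom(R_{\out(a)},R'_{\inw(a)})
\end{equation}
is given by $(d\varphi)_a=R'_a\varphi_{\out(a)}-\varphi_{\inw(a)}R_a$. Its kernel is $\Hom(R,R')$ and its cokernel is $\Ext^1(R,R')$. We write $\hom$ for $\dim\Hom$. The Euler form is
\[
\langle\be,\bp\rangle=\sum_\ell e_\ell p_\ell-\sum_a e_{\out(a)}p_{\inw(a)} .
\]

Let $f:C\to X_\alpha$ be a morphism from a smooth projective curve. The Brauer group of $C$ vanishes, so $f$ comes from a family $\U$ of stable representations. Such a family consists of vector bundles $\U_\ell$ on $C$ and bundle maps $\U_{\out(a)}\to\U_{\inw(a)}$. The class of the reduced form is the characteristic class determined by the level, which gives
\begin{equation}\label{eq:area}
\int_Cf^*\omega=\sum_\ell\alpha_\ell\deg\U_\ell .
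\end{equation}

We also need the incidence variety $Z_\be$ of pairs $(R,S)$, where $R\in\Rep(Q,\bv)$ and $S\subset R$ is a subrepresentation of dimension $\be$. It is a vector bundle over a product of Grassmannians, and
\[
\dim Z_\be=\dim\Rep(Q,\bv)+\langle\be,\bv-\be\rangle .
\]
The projection $Z_\be\to\Rep(Q,\bv)$ is proper. Its differential at $(R,S)$ has kernel $\Hom(S,R/S)$ and cokernel $\Ext^1(S,R/S)$ \cite{Sch}. By generic smoothness, a general $R$ has the following property:
\begin{equation}\label{eq:general}
\dim S\hookrightarrow\bv\ \text{ and }\ \Ext^1(S,R/S)=0\quad\text{for every subrepresentation }S\subset R .
\end{equation}

\subsection{The stability margin}

Let $h$ be a polynomial on $\Rep(Q,\bv)$ which has no zero on the $\alpha$-stable locus. Suppose that $h$ is a semi-invariant of weight $\sigma\in\mathbb Z^\I$, meaning that $h(g\cdot A)=\prod_\ell\det(g_\ell)^{\sigma_\ell}h(A)$. We allow $h=1$. The role of $h$ is to discard subrepresentations which do not give rise to curves.

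\begin{lemma}\label{lem:shift}
Let $N\ge0$ and $\beta=\alpha+N\sigma$.
\begin{enumerate}
\item If $R$ is $\alpha$-stable and $S\subset R$, then $\sigma(S)\ge0$. Equality holds if and only if $h(S\oplus R/S)\ne0$.
\item The $\beta$-semistable, $\beta$-stable and $\alpha$-stable representations coincide.
\item Formula \eqref{eq:area} holds with $\beta$ in place of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(t)$ act by $t$ on $S$ and by $1$ on a graded complement. Then $g(t)\cdot R\to S\oplus R/S$ as $t\to0$, while $h(g(t)\cdot R)=t^{\sigma(S)}h(R)$. This proves (1).

By (1), every $\alpha$-stable representation is $\beta$-stable. So $X_\alpha$ is an open subset of the stable locus in the moduli space of $\beta$-semistable representations. That space is irreducible and separated, and $X_\alpha$ is compact, so the two are equal. This proves (2).

Finally, $h$ trivializes $\bigotimes_\ell(\det\U_\ell)^{\sigma_\ell}$ for any family $\U$ of stable representations, which proves (3).
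\end{proof}

\begin{definition}
The \emph{stability margin} of an $\alpha$-stable representation $R$ with respect to $h$ is
\[
w_h(R)=\min\{\alpha(S):\ 0\ne S\subsetneq R,\ \sigma(S)=0\}.
\]
We also put $\tau(R)=\max_\ell\hom(R,\C_\ell)$, where $\C_\ell$ is the simple representation at the vertex $\ell$.
\end{definition}

We will see in Proposition~\ref{prop:lower} that the set in this definition is nonempty. Since $\sigma$ takes integer values, Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:margin}
w_h(R)=\min\{\beta(S):\ 0\neq S\subsetneq R\}\qquad\text{for }\beta=\alpha+N\sigma,\ N\gg0 .
\end{equation}
The number $\hom(R,\C_\ell)$ is the corank of the map $\bigoplus_{\inw(a)=\ell}R_{\out(a)}\to R_\ell$. Hence $\tau(R)=\tau(Q,\bv)$ for general $R$.

The representations with a non-scalar endomorphism form a closed invariant subset of $\Rep(Q,\bv)$, which contains no stable representation. Let $h_0$ be a reduced equation for the union of its components of codimension one, with $h_0=1$ if there are none. Then $h_0$ is a semi-invariant, of some weight $\sigma_0$, and it does not depend on $\alpha$.

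\begin{definition}\label{def:E}
$\cE(Q,\bv)$ is the set of all $\be\hookrightarrow\bv$ with $\be\ne0,\bv$ and $\sigma_0(\be)=0$.
\end{definition}

By \eqref{eq:general}, $w_{h_0}(R)=w(\alpha)$ for general $R$.

\section{The Harder--Narasimhan filtration along a curve}\label{sec:HN}

In this section we bound Seshadri constants from below. Fix a point $x\in X_\alpha$, represented by $R$. Let $f:C\to X_\alpha$ be the normalization of an irreducible curve $\Gamma$ through $x$, and let $\U$ be a corresponding family. The scheme-theoretic preimage $D=f^{-1}(x)$ is a divisor of degree $m=\mult_x\Gamma$, and $\U|_D\cong R\otimes\cO_D$.

For a vector bundle $\mathcal V$ on $C$ and $t\in\R$, let $\mathcal V^t$ be the step of the Harder--Narasimhan filtration whose graded pieces have slope at least $t$. Every bundle map preserves these filtrations. Hence $\U^t=(\U_\ell^t)_\ell$ is a family of subrepresentations of $\U$.

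Choose $T$ so that all slopes of $\mathcal V$ lie in $(-T,T)$. For every subbundle $\mathcal F\subset\mathcal V$ we have
\begin{equation}\label{eq:slope}
\deg\mathcal F\le-T\rk\mathcal F+\int_{-T}^T\rk(\mathcal F\cap\mathcal V^t)\,dt ,
\end{equation}
with equality when $\mathcal F=\mathcal V$. Indeed, each graded piece of the induced filtration of $\mathcal F$ injects into a semistable bundle, whose slope bounds its own. From now on $T$ is large enough for all the $\U_\ell$.

\begin{lemma}\label{lem:area}
For $\beta$ as in Lemma~\ref{lem:shift} and any point $p\in C$,
\[
\int_\Gamma\omega=\int_{-T}^T\beta(\U^t_p)\,dt .
\]
\end{lemma}

\begin{proof}
Apply the equality case of \eqref{eq:slope} to each $\U_\ell$. Then use Lemma~\ref{lem:shift}(3) and $\beta(\bv)=0$.
\end{proof}

\begin{lemma}\label{lem:mult}
For a general point $p\in C$,
\[
m\le\int_{-T}^T\hom\bigl(R,\ \U_p/\U_p^t\bigr)\,dt .
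\]
\end{lemma}

\begin{proof}
The construction \eqref{eq:complex} gives a map of vector bundles
\[
d:\ \cH^0=\cH^0(R,\U)\longrightarrow\cH^1=\cH^1(R,\U)
\]
on $C$. It is injective on fibers away from $D$, since there $\U_p$ is stable and not isomorphic to $R$. Let $\mathcal F\subset\cH^1$ be the saturation of $d(\cH^0)$.

Let $q$ be a point of multiplicity $n$ in $D$, and let $z$ be a local parameter at $q$. Lift the isomorphism $R\otimes\cO_D\to\U|_D$ to a local section $\varphi$ of $\cH^0$. Then $\varphi(q)\ne0$, and $z^{-n}d\varphi$ is a regular section of $\mathcal F$. So $\mathcal F/d(\cH^0)$ has length at least $n$ at $q$. Summing over the points of $D$ gives
\begin{equation}\label{eq:gain}
\deg\mathcal F\ge\deg\cH^0+m .
\end{equation}

Each $\cH^j$ is a direct sum of copies of the bundles $\U_\ell$, so $(\cH^j)^t=\cH^j(R,\U^t)$. Let $p$ be general and $\varphi\in\cH^0_p$. Then $d\varphi$ lies in $\cH^1(R,\U_p^t)$ exactly when $\varphi$ induces a homomorphism of representations $R\to\U_p/\U^t_p$. Every such homomorphism lifts to $\cH^0_p$. Therefore
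\[
\rk\bigl(\mathcal F\cap(\cH^1)^t\bigr)=\rk(\cH^0)^t+\hom\bigl(R,\U_p/\U^t_p\bigr).
\]
Apply \eqref{eq:slope} to $\mathcal F\subset\cH^1$, and its equality case to $\cH^0$. Since $\rk\mathcal F=\rk\cH^0$, we obtain
\[
\deg\mathcal F-\deg\cH^0\le\int_{-T}^T\hom\bigl(R,\U_p/\U_p^t\bigr)\,dt .
\]
Together with \eqref{eq:gain} this proves the lemma.
\end{proof}

The next lemma compares the two integrands. Note that the margin in it is that of $R$, while the subrepresentation belongs to a different representation $R'$.

\begin{lemma}\label{lem:compare}
Let $R$ and $R'$ be non-isomorphic $\beta$-stable representations of dimension $\bv$. Suppose that $c>0$ and that $\beta(S)\ge c$ for all $0\neq S\subsetneq R$. Then every subrepresentation $S'\subset R'$ satisfies
\[
\beta(S')\ge\frac{c}{\tau(R)}\,\hom(R,R'/S').
\]
\end{lemma}

\begin{proof}
Put $P=R'/S'$, so that $\beta(S')=-\beta(P)$. We use induction on the total dimension of $P$. If $\hom(R,P)=0$, the claim follows from the stability of $R'$.

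Otherwise, let $I\subset P$ have least total dimension among the images of nonzero homomorphisms $R\to P$. Then every nonzero homomorphism $R\to I$ is surjective. Since $Q$ is acyclic, $I$ has a quotient $I\to\C_\ell$ for some $\ell$. Composition with this quotient map is an injection $\Hom(R,I)\to\Hom(R,\C_\ell)$. Hence $\hom(R,I)\le\tau(R)$.

The surjection $R\to I$ is not injective, since otherwise $I=P=R'$ and $R\cong R'$. Its kernel is thus a proper nonzero subrepresentation of $R$, and so $-\beta(I)\ge c$. The induction hypothesis applies to $P/I$, which is a smaller quotient of $R'$. We conclude that
\[
-\beta(P)=-\beta(I)-\beta(P/I)\ge\frac c{\tau(R)}\bigl(\hom(R,I)+\hom(R,P/I)\bigr)\ge\frac c{\tau(R)}\hom(R,P).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
The margin $w_h(R)$ is finite, and $\varepsilon(x)\ge w_h(R)/\tau(R)$.
\end{proposition}

\begin{proof}
Let $\beta=\alpha+N\sigma$, and let $c_N$ be the minimum of $\beta$ on the proper nonzero subrepresentations of $R$. Apply Lemma~\ref{lem:compare} with $R'=\U_p$ and $S'=\U^t_p$, for general $p$, and integrate over $t$. By Lemmas~\ref{lem:area} and~\ref{lem:mult},
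\[
\int_\Gamma\omega\ge\frac{c_N}{\tau(R)}\,\mult_x\Gamma .
\]
Thus $\varepsilon(x)\ge c_N/\tau(R)$ for every $N$. In particular $c_N$ is bounded, so some $0\ne S\subsetneq R$ has $\sigma(S)=0$. Now use \eqref{eq:margin}.
\end{proof}

\section{Rational curves from extensions}\label{sec:curves}

We now show that a subrepresentation realizing the margin gives a rational curve of that area. Throughout this section $R$ is $\alpha$-stable, $0\ne S\subsetneq R$, and $P=R/S$. Since $R$ has only scalar endomorphisms, $\Hom(P,S)=0$ and $\Ext^1(P,S)\ne0$. In particular,
\begin{equation}\label{eq:ext}
\dim\Ext^1(P,S)=-\langle\dim P,\dim S\rangle\ge1 .
\end{equation}

\begin{proposition}\label{prop:line}
Suppose that $\sigma(S)=0$, that $\alpha(S)=w_h(R)$, and that $\dim\Ext^1(P,S)\ge2$. Then the point $[R]\in X_\alpha$ lies on a rational curve of area at most $w_h(R)$.
\end{proposition}

\begin{proof}
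Put $c=w_h(R)$ and choose $\beta$ as in \eqref{eq:margin}, so that $\beta(S)=c$. We claim that every non-split extension $0\to S\to R'\to P\to0$ is $\beta$-semistable.

Let $W\subset R'$ be a subrepresentation. Put $W_1=W\cap S$, and let $W_2\subset R$ be the preimage in $R$ of the image of $W$ in $P$. Both $W_1$ and $W_2$ are subrepresentations of $R$, and
\[
\beta(W)=\beta(W_1)+\beta(W_2)-c .
\]
If $W_2\ne R$, then $\beta(W_2)\ge c$ and $\beta(W_1)\ge0$. If $W_2=R$, then $\beta(W_2)=0$, and $W_1\neq0$ because the extension does not split; so $\beta(W_1)\ge c$. In both cases $\beta(W)\ge0$, which proves the claim. By Lemma~\ref{lem:shift}(2), all these extensions are $\alpha$-stable.

Choose a projective line in $\PP(\Ext^1(P,S))$ through the class of $R$. The universal extension on this line has the form
\[
0\to S\otimes\cO(1)\to\U\to P\otimes\cO\to0 .
\]
It defines a morphism $\PP^1\to X_\alpha$ whose image contains $[R]$. By \eqref{eq:area} this morphism has area $\alpha(S)=c>0$, so it is not constant.
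\end{proof}

When the space of extensions is one-dimensional, we find an unstable divisor instead.

\begin{lemma}\label{lem:divisor}
Suppose that $\dim\Ext^1(P,S)=1$. Let $Y\subset\Rep(Q,\bv)$ be the set of representations having a subrepresentation of dimension $\bp=\dim P$.
\begin{enumerate}
\item $Y$ is an irreducible hypersurface which contains $S\oplus P$ and contains no $\alpha$-semistable representation.
\item If moreover $\Ext^1(S,P)=0$, then every point of $Y$ has a non-scalar endomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, the irreducible variety $Z_\bp$ has dimension $\dim\Rep(Q,\bv)-1$. Its projection is an immersion at the point $(S\oplus P,P)$, because $\Hom(P,S)=0$. The image $Y$ is therefore an irreducible hypersurface. Its points are unstable since $\alpha(\bp)=-\alpha(S)<0$. This proves (1).

Let $\be=\dim S$. If $\Ext^1(S,P)=0$, the projection from $Z_\be$ is a submersion at $(S\oplus P,S)$. So every representation close to $S\oplus P$ has a subrepresentation close to $S$. It follows that the points of $Z_\bp$ near $(S\oplus P,P)$ map to representations with two complementary subrepresentations. These decomposable representations are Zariski dense in $Y$. Having a non-scalar endomorphism is a closed condition, so (2) follows.
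\end{proof}

\section{Computation of the width}\label{sec:proofs}

\subsection{Central levels}\label{subsec:central}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Let $R$ be general, let $x=[R]$, and take $h=h_0$. Then $w_h(R)=w(\alpha)$ and $\tau(R)=\tau(Q,\bv)$. Propositions~\ref{prop:bounds}(1) and~\ref{prop:lower} give the lower bound.

Choose $S\subset R$ with $\sigma_0(S)=0$ and $\alpha(S)=w(\alpha)$, and put $P=R/S$. By \eqref{eq:general} we have $\Ext^1(S,P)=0$. Suppose that $\dim\Ext^1(P,S)=1$. Lemma~\ref{lem:divisor} then shows that $h_0$ vanishes on $Y$, and hence at $S\oplus P$. This contradicts Lemma~\ref{lem:shift}(1). So $\dim\Ext^1(P,S)\ge2$, and Proposition~\ref{prop:line} gives a rational curve through $x$ of area at most $w(\alpha)$. The upper bound follows from Proposition~\ref{prop:bounds}(2).

If $\tau(Q,\bv)=1$, then every curve through $x$ has area at least $\varepsilon(x)\ge w(\alpha)$. This gives the last assertion.
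\end{proof}

In examples one can often avoid computing $h_0$.

\begin{corollary}\label{cor:simple}
Suppose that $\tau(Q,\bv)=1$. Suppose also that the minimum of $\alpha$ over all $\be\hookrightarrow\bv$ with $\be\neq0,\bv$ is attained at a vector $\be$ with $\langle\bv-\be,\be\rangle\le-2$. Then $\width(X_\alpha)=\alpha(\be)$.
\end{corollary}

\begin{proof}
Take $h=1$ and $R$ general, so that $w_h(R)=\alpha(\be)$. By \eqref{eq:ext}, Proposition~\ref{prop:line} applies to any subrepresentation of $R$ of dimension $\be$. Now use Propositions~\ref{prop:lower} and~\ref{prop:bounds}.
\end{proof}

\begin{remark}
Transposition identifies $X_\alpha$ with the quotient for the opposite quiver at the level $-\alpha$. So $\tau(Q,\bv)$ may be replaced by $\tau(Q^{\mathrm{op}},\bv)$ when the latter is smaller.
\end{remark}

\begin{remark}\label{rem:pointwise}
The argument is not restricted to general points. Let $h$ be an equation for the codimension one part of the $\alpha$-unstable locus. By Lemma~\ref{lem:divisor}(1) and Lemma~\ref{lem:shift}(1), a subrepresentation realizing $w_h(R)$ satisfies the hypotheses of Proposition~\ref{prop:line}. Hence
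\[
w_h(R)/\tau(R)\le\varepsilon([R])\le w_h(R)
\]
for every stable $R$.
\end{remark}

\subsection{Regular levels}\label{subsec:regular}

We recall the standard description of a regular coadjoint orbit by a quiver; see \cite[Section 7]{Nak}. Consider a \emph{leg}
\[
\C^1\xrightarrow{B_1}\C^2\xrightarrow{B_2}\cdots\xrightarrow{B_{r-1}}\C^r .
\]
Reduce by $U(1)\times\dots\times U(r-1)$ at the levels $-\gamma_1,\dots,-\gamma_{r-1}$, where all $\gamma_j>0$. The moment map equations are
\[
B_j^*B_j=B_{j-1}B_{j-1}^*+\gamma_j\qquad(B_0=0).
\]
They force each $B_j$ to be injective. By induction, $B_{r-1}B_{r-1}^*$ has the eigenvalues $\gamma_j+\dots+\gamma_{r-1}$ for $1\le j\le r$, the last one being $0$. This moment map identifies the reduced space, symplectically and $U(r)$-equivariantly, with the orbit of Hermitian matrices having this spectrum. The images $F_j\subset\C^r$ of the spaces $\C^j$ form a complete flag.

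Now let $\alpha$ be an admissible regular level, and let $a_{\ell,1}<\dots<a_{\ell,v_\ell}$ be the eigenvalues of $\alpha_\ell$. Form $(\hat Q,\hat\bv)$ by attaching a leg with $r=v_\ell$ to each vertex $\ell$. Define the central level $\hat\alpha$ to be $a_{\ell,v_\ell}$ at the vertex $\ell$, and $-(a_{\ell,j+1}-a_{\ell,j})$ at the $j$th vertex of its leg.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The moment map equation for $\hat Q$ at the vertex $\ell$ reads
\[
\Phi(A)_\ell=a_{\ell,v_\ell}-B_{v_\ell-1}B_{v_\ell-1}^* .
\]
As the leg varies, the right side runs over the orbit of $\alpha_\ell$. Reduction in stages and the shifting trick give a symplectomorphism
\[
X_\alpha(Q,\bv)\cong X_{\hat\alpha}(\hat Q,\hat\bv).
\]
The groups along the legs act freely, so $\hat\alpha$ is admissible.

Every vertex of $\hat Q$ either has dimension one, or receives an arrow from a vertex of dimension one less. Hence $\tau(\hat Q,\hat\bv)=1$, and the theorem follows from Theorem~\ref{thm:central}.
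\end{proof}

The same observation gives $\tau(R)=1$ for every stable representation of $\hat Q$, because the maps along the legs are injective. So at regular levels Remark~\ref{rem:pointwise} determines the Seshadri constant at every point.

\section{Applications}\label{sec:applications}

\subsection{Horn's problem}

For a subspace $S\subset\C^r$ and a complete flag $F$, let $J(S,F)$ be the set of indices $j$ with $S\cap F_j\ne S\cap F_{j-1}$. The Schubert cells are the level sets of $J(\,\cdot\,,F)$.

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
Let $Q$ consist of $k$ legs attached to a common vertex of dimension $r$. On the $i$th leg take $\gamma^i_j=\lambda^i_j-\lambda^i_{j+1}$, and at the central vertex take the level $-\sum_i\lambda^i_r$. The moment map of the $i$th leg, shifted by $\lambda_r^i$, has spectrum $\lambda^i$. So $X_\alpha=X(\lambda)$ for this central level $\alpha$, and $\tau(Q,\bv)=1$. The complex dimension of $X(\lambda)$ is $(k-2)\binom r2-(r-1)$. Since it is positive, we have $r\ge2$ and $k\ge3$, and $(k,r)\ne(3,2)$.

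A general representation is given by $k$ general flags $F^i$. A subrepresentation consists of a subspace $S\subset\C^r$ and nested subspaces $S^i_j\subset S\cap F^i_j$. The levels on the legs are negative, so enlarging the $S^i_j$ decreases $\alpha$. The minimum of $\alpha$ on proper nonzero subrepresentations is therefore attained at one of the following two types.

\smallskip
\emph{First type.} Here $S=\C^r$, one space $F^i_j$ is replaced by $F^i_{j-1}$, and the others are unchanged. Its dimension vector $\be$ satisfies
\[
\alpha(\be)=\lambda^i_j-\lambda^i_{j+1},\qquad\langle\bv-\be,\be\rangle=(j-1)-(j+1)=-2 .
\]

\emph{Second type.} Here $0<s=\dim S<r$ and $S^i_j=S\cap F^i_j$ for all $i,j$. The tuples $J_i=J(S,F^i)$ which occur are exactly the intersecting ones. Summation by parts gives
\[
\alpha(\be)=-\sum_i\sum_{j\in J_i}\lambda^i_j .
\]
Put $\bp=\bv-\be$. At each step of each leg, exactly one of $\be$ and $\bp$ increases. Expanding $\sum_j(e_j-e_{j-1})(p_j-p_{j-1})=0$ shows that each leg contributes $-s(r-s)$ to $\langle\be,\bp\rangle+\langle\bp,\be\rangle$. The central vertex contributes $2s(r-s)$. By \eqref{eq:general} we have $\langle\be,\bp\rangle\ge0$. Hence
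\[
\langle\bp,\be\rangle\le-(k-2)\,s(r-s)\le-2 .
\]

In both cases Corollary~\ref{cor:simple} applies, and it gives the stated formula.
\end{proof}

\subsection{Toric quiver varieties}

When $\bv=(1,\dots,1)$, the quotient $X_\alpha$ is toric. Its moment polytope is the polytope of nonnegative flows on $Q$ with net inflow $\alpha_\ell$ at each vertex $\ell$. Call a set $J\subset\I$ \emph{closed} if no arrow leaves it.

\begin{corollary}
Let $\bv=(1,\dots,1)$ and let $\alpha$ be admissible. Suppose that $Q$ remains connected after removing any one arrow. Then $\width(X_\alpha)$ is the minimum of $\sum_{\ell\in J}\alpha_\ell$ over the closed sets $J\ne\emptyset,\I$.
\end{corollary}

\begin{proof}
Clearly $\tau(Q,\bv)=1$. A representation has a non-scalar endomorphism only if its nonzero arrows fail to connect $Q$. This happens in codimension at least two, so $h_0=1$. The subrepresentations of a general representation correspond to the closed sets. Now apply Theorem~\ref{thm:central}.
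\end{proof}

\subsection{Kronecker moduli spaces}

In this case $\tau(Q,\bv)=a$, so Lemma~\ref{lem:mult} does not give the sharp bound. We replace it by an estimate that uses minors.

\begin{proof}[Proof of Theorem~\ref{thm:kronecker}]
A representation is a linear map $A:\C^k\to\Hom(\C^a,\C^b)$. Since $k\ge ab$, a general representation $R$ is given by a surjective map $A_R$. Its subrepresentations then have dimension vectors $(0,s)$ or $(s,b)$, and
\[
\alpha(0,s)=as,\qquad\alpha(s,b)=b(a-s).
\]
So $R$ is stable, and $\alpha$ is admissible because $a$ and $b$ are coprime. For $h=1$ the margin of $R$ is $a$, attained at $(0,1)$. The corresponding space of extensions has dimension $ka-b+1\ge2$. Propositions~\ref{prop:line} and~\ref{prop:bounds}(2) give $\width(X_\alpha)\le a$.

For the lower bound, let $\Gamma$, $C$, $D$, $m$ and $\U=(\U_1,\U_2)$ be as in Section~\ref{sec:HN}, with $x=[R]$. Each $\xi\in\C^k$ gives a bundle map $A(\xi):\U_1\to\U_2$. We claim that there are $\rho\in\{1,2\}$ and $\xi\in\C^k$ such that
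\[
\Lambda^\rho A_R(\xi)=0\qquad\text{but}\qquad\Lambda^\rho A(\xi)\not\equiv0\ \text{ on }C .
\]

Suppose not. For $p$ near $D$ the map $A_p$ is surjective, and the case $\rho=1$ shows that it has the same kernel as $A_R$. Hence $A_p=L\circ A_R$ for a linear isomorphism $L$. The case $\rho=2$ shows that $L$ carries matrices of rank one to matrices of rank one. Since $a\neq b$, it follows that $L(M)=g_2Mg_1^{-1}$ for invertible matrices $g_1,g_2$ \cite{MM}. Thus $\U_p\cong R$ for all $p$ near $D$. This is impossible because $\Gamma$ is a curve, and the claim is proved.

The section $\Lambda^\rho A(\xi)$ of $\Lambda^\rho\U_1^*\otimes\Lambda^\rho\U_2$ is nonzero. It vanishes on $D$, because $\U|_D\cong R\otimes\cO_D$. So $m$ is at most the maximal slope of this bundle. In characteristic zero, tensor products and exterior powers of semistable bundles on a curve are semistable. The maximal slope is therefore the sum of the $\rho$ largest slopes of $\U_2$, minus the sum of the $\rho$ smallest slopes of $\U_1$, counted with multiplicity. Writing $s_j(t)=\rk\U_j^t$, we obtain
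\[
m\le\int_{-T}^T\Bigl(\min\{\rho,s_2(t)\}-\max\{0,\rho-a+s_1(t)\}\Bigr)dt .
\]

Restricting $\U^t$ to a point of $D$ shows that $(s_1(t),s_2(t))$ is the dimension vector of a subrepresentation of $R$. If it is $(0,s)$, the integrand is at most $s=\alpha(0,s)/a$. If it is $(s,b)$, the integrand is at most $a-s\le\alpha(s,b)/a$. Lemma~\ref{lem:area}, with $\beta=\alpha$, now gives
\[
a\,m\le\int_\Gamma\omega .
\]
Hence $\varepsilon(x)\ge a$, and Proposition~\ref{prop:bounds}(1) completes the proof.
\end{proof}

\end{document}
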